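\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\bk}{\mathbf k}
\newcommand{\calo}{\mathcal O}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Der}{\mathsf{Der}}
\newcommand{\ad}{\mathsf{ad}}
\newcommand{\mul}{\mathsf m}
\newcommand{\dM}{\mathrm d}
\newcommand{\half}{\tfrac12}
\newcommand{\Br}[1]{[\![#1]\!]}

\begin{document}

\title[Homotopy $\calo$-operators and commutators]{Homotopy $\calo$-operators, commutators and square-zero operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


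\begin{abstract}
Tang, Bai, Guo and Sheng constructed a differential graded Lie algebra whose Maurer-Cartan elements are the homotopy $\calo$-operators of weight $\lambda$. This paper gives a short self-contained proof of their theorem. Each cochain acts as a linear operator on $S(\h)\otimes M$, where $M$ is a module, and one product rule shows that both the bracket and the differential become commutators. Neither derived brackets nor the Nijenhuis-Richardson bracket are used. The same rule yields the Maurer-Cartan characterization of operator homotopy post-Lie algebras.
\end{abstract}

\maketitle
\tableofcontents
\allowdisplaybreaks

\section{Introduction}
This paper proves the Maurer-Cartan characterization of homotopy $\calo$-operators by realizing their controlling bracket as a commutator of linear operators.

\subsection{Background and motivation}
An $\calo$-operator on a Lie algebra is an operator form of a classical $r$-matrix~\cite{Ku}, and those of weight $1$ give rise to post-Lie algebras~\cite{BGN}. Extending their work in weight zero~\cite{TBGS0}, Tang, Bai, Guo and Sheng~\cite{TBGS} defined homotopy $\calo$-operators of any weight, for an action of one symmetric graded Lie algebra $\g$ on another one $\h$. Their main result \cite[Theorems~2.15 and~2.16]{TBGS} states that an explicit bracket and differential make $s\Hom(S(\h),\g)$ a differential graded Lie algebra, with these operators as its Maurer-Cartan elements. The Maurer-Cartan equation can be read off from the formulas, so the substance lies in the Jacobi identity and the Leibniz rule.

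The proof in~\cite{TBGS} starts from the Nijenhuis-Richardson algebra of $\g\oplus\h$, applies the derived bracket theorem~\cite{KS}, and identifies the resulting double bracket by a calculation with shuffles. The extensions to $L_\infty$-algebras by Lazarev, Sheng and Tang~\cite{LST} and by Caseiro and Nunes da Costa~\cite{CN} use Voronov's higher derived brackets~\cite{Vor} in the same way. An operadic treatment is given in~\cite{CWZ}.

The closest earlier argument known to us is that of Baishya and Das~\cite{BD}, for ungraded Lie and Hom-Lie algebras. They write the bracket as a cup product plus two contractions, as in Eq.~\eqref{eq:ops} below. To prove that it is a Lie bracket, they show that the cup product is a Lie bracket, let the Nijenhuis-Richardson algebra act on it by derivations, and recover the bracket from the semidirect product.

\subsection{Approach of the paper}
The proofs just described deduce the Jacobi identity from that of auxiliary Lie algebras of cochains, which have to be constructed first. We deduce it from the associativity of composition. Put $L=s\g$ and let $M$ be an $L$-module. Then $L$ acts on $S(\h)\otimes M$, and a cochain $F:S(\h)\to L$ defines the operator
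\[
\widehat F(c\otimes u)=F(c')\cdot(c''\otimes u),
\]
where $c'\otimes c''$ is the coproduct of $c$. If $Q$ denotes $\lambda$ times the Chevalley-Eilenberg differential of $\h$, then a computation of a few lines gives
\[
[\widehat F,\widehat G]=-\widehat{\Br{F,G}},\qquad [Q,\widehat F]=-\widehat{\dM F}.
\]
For faithful $M$, the operator $\widehat F$ determines $F$, and all the axioms of a differential graded Lie algebra follow at once. The Maurer-Cartan equation becomes $(Q+\widehat F)^2=0$.

The ingredients have classical sources. The formula for $\widehat F$ is a Lie version of the action of a smash product on a Doi-Koppinen Hopf module~\cite{Doi,Kop}. Its geometric model is the description of the sections of an action Lie algebroid as invariant vector fields on the action groupoid~\cite{Mac}. The square-zero condition is modeled on Brown's twisting cochains~\cite{Br}. To obtain a faithful module by elementary means, we borrow the current algebra and its Euler derivation from Zusmanovich~\cite{Zu}. Our contribution is the use of these operators to prove the theorems of~\cite{TBGS}. No result from the literature is needed in the proofs.

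\subsection{Outline of the paper}
Section~\ref{ss:def} recalls the definitions and states the main theorem (Theorem~\ref{thm:main}). After two standard preparations in Section~\ref{ss:prep}, it is proved in Section~\ref{ss:proof}. Section~\ref{sec:post} takes $M=\h$ and $M=\bk$ to recover the results of \cite[Section~3]{TBGS} on operator homotopy post-Lie algebras.

\medskip
\noindent{\bf Notation.} Vector spaces are $\mathbb Z$-graded, of arbitrary dimension, over a field $\bk$ of characteristic zero. Elements and maps in formulas are homogeneous, and a letter in an exponent stands for its degree. Tensor products of maps obey the Koszul rule, and $[A,B]=AB-(-1)^{AB}BA$ for linear operators. The suspension $s$ raises degrees by $1$. We write gLa and dgLa for graded and differential graded Lie algebra. The set of $(i_1,\dots,i_k)$-shuffles is $\mathbb S_{(i_1,\dots,i_k)}$, and $\varepsilon(\sigma)$ is the Koszul sign.

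\section{Homotopy $\calo$-operators as Maurer-Cartan elements}
In this section, we state the theorem of Tang, Bai, Guo and Sheng and prove it by letting cochains act on a tensor product.

\subsection{Homotopy $\calo$-operators and their bracket}\label{ss:def}

\begin{defi}(\cite{TBGS})
Let $\h$ carry a bilinear bracket of degree $1$ with $[u,v]_\h=(-1)^{uv}[v,u]_\h$, and put $\ad_v=[v,\cdot]_\h$. A {\bf derivation} of $\h$ is a linear map $D:\h\to\h$ such that
\begin{equation}\label{eq:der}
[D,\ad_v]=(-1)^D\ad_{Dv},\quad\forall v\in\h.
\end{equation}
The derivations span a gLa $\Der(\h)$ under the commutator. If every $\ad_v$ is a derivation, then $\h$ is a {\bf symmetric graded Lie algebra} (sgLa). An {\bf action} of an sgLa $\g$ on an sgLa $\h$ is a degree $1$ map $\rho:\g\to\Der(\h)$ with $\rho([x,y]_\g)=(-1)^{x+1}[\rho(x),\rho(y)]$.
\end{defi}

Fix such an action and a scalar $\lambda$. Let $S=S(\h)=\oplus_{p\ge0}S^p(\h)$ be the graded symmetric algebra. Its coproduct $\Delta$ is the algebra homomorphism with $\Delta v=v\otimes1+1\otimes v$ for $v\in\h$. It is coassociative and cocommutative, and its counit $\epsilon$ is the projection onto $S^0(\h)=\bk$. We write $\Delta c=c'\otimes c''$ and suppress the summation.

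Put $C^*(\h,\g)=\oplus_n\Hom^n(S,\g)$. For $f\in C^*(\h,\g)$ and $c=v_1\cdots v_p$, the three shuffle sums that occur in~\cite{TBGS} are
\begin{align*}
c'\otimes c''&=\sum_{l=0}^p\ \sum_{\sigma\in\mathbb S_{(l,p-l)}}\varepsilon(\sigma)\,v_{\sigma(1)}\cdots v_{\sigma(l)}\otimes v_{\sigma(l+1)}\cdots v_{\sigma(p)},\\
Qc&:=\lambda\sum_{\sigma\in\mathbb S_{(2,p-2)}}\varepsilon(\sigma)\,[v_{\sigma(1)},v_{\sigma(2)}]_\h\,v_{\sigma(3)}\cdots v_{\sigma(p)},\\
X_fc&:=\sum_{l=0}^{p-1}\ \sum_{\sigma\in\mathbb S_{(l,1,p-l-1)}}\varepsilon(\sigma)\Big(\rho\big(f(v_{\sigma(1)}\cdots v_{\sigma(l)})\big)v_{\sigma(l+1)}\Big)v_{\sigma(l+2)}\cdots v_{\sigma(p)}.
\end{align*}
With these abbreviations, the next definition and the formulas after it are those of~\cite{TBGS}, term by term.

\begin{defi}(\cite[Definition~2.9]{TBGS})
A degree $0$ map $T:S\to\g$ is a {\bf homotopy $\calo$-operator of weight $\lambda$} if
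\begin{equation}\label{eq:O}
T(Qc)+T(X_Tc)=\half[T(c'),T(c'')]_\g,\quad\forall c\in S.
\end{equation}
For $\h=\g$ and $\rho=\ad$, it is called a {\bf homotopy Rota-Baxter operator of weight $\lambda$}.
\end{defi}

The constant term $T(1)$ is allowed to be nonzero. For $f,g\in C^*(\h,\g)$ of degrees $m,n$, set
\begin{equation}\label{eq:orig}
\begin{aligned}
(\dM g)(c)&=(-1)^{n+1}g(Qc),\\
\Br{f,g}(c)&=-f(X_gc)+(-1)^{(m+1)(n+1)}g(X_fc)+(-1)^{m+nc'}[f(c'),g(c'')]_\g.
\end{aligned}
\end{equation}

\begin{thm}[{\cite[Theorems~2.15 and~2.16]{TBGS}}]\label{thm:main}
The triple $(sC^*(\h,\g),\Br{\cdot,\cdot},\dM)$ is a dgLa. A degree $0$ map $T:S\to\g$ satisfies $\dM T+\half\Br{T,T}=0$ if and only if it is a homotopy $\calo$-operator of weight $\lambda$.
\end{thm}

\subsection{Coderivations and suspension}\label{ss:prep}
Extend each $D\in\Der(\h)$ to a derivation of the algebra $S$, again denoted by $D$:
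\begin{equation}\label{eq:ext}
D(v_1\cdots v_p)=\sum_{\sigma\in\mathbb S_{(1,p-1)}}\varepsilon(\sigma)(Dv_{\sigma(1)})v_{\sigma(2)}\cdots v_{\sigma(p)}.
\end{equation}
This extension preserves commutators. An operator $A$ on $S$ is a {\bf coderivation} if $\Delta A=A^{(2)}\Delta$, where $A^{(2)}=A\otimes1+1\otimes A$. The following facts about the Chevalley-Eilenberg differential are standard (see~\cite{LM}). We include a proof for completeness.

\begin{lem}\label{lem:CE}
For $D\in\Der(\h)$, both $D$ and $Q$ are coderivations, $[D,Q]=0$ and $Q^2=0$.
\end{lem}

\begin{proof}
Let $\mul_v$ be left multiplication by $v\in\h$. It is a coderivation, because $\Delta$ is multiplicative. Separating the terms in which $D$ or the bracket is applied to $v$ gives
\[
[D,\mul_v]=\mul_{Dv},\qquad[Q,\mul_v]=\lambda\,\ad_v.
\]
Suppose that $A1=0$ and that every $[A,\mul_v]$ is a coderivation. As $A\mapsto A^{(2)}$ preserves commutators, $E=\Delta A-A^{(2)}\Delta$ satisfies $E\mul_v=(-1)^{Av}\mul_v^{(2)}E$. Since $E1=0$, we get $E=0$. This applies first to every $D$, including $\ad_v$, and then to $Q$.

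Likewise, an operator that kills $1$ and has zero commutator with every $\mul_v$ vanishes. By Eq.~\eqref{eq:der},
\[
[[D,Q],\mul_v]=\lambda[D,\ad_v]-(-1)^D\lambda\,\ad_{Dv}=0,
\]
so $[D,Q]=0$. Then $[Q^2,\mul_v]=[Q,[Q,\mul_v]]=\lambda[Q,\ad_v]=0$, so $Q^2=0$.
\end{proof}

It is convenient to work with ordinary gLa's. Let $L$ be any gLa with a homomorphism $L\to\Der(\h)$, so that $S$ is an $L$-module. On $C(L):=\oplus_n\Hom^n(S,L)$ define
\begin{equation}\label{eq:ops}
\dM F=(-1)^FFQ,\qquad\Br{F,G}=-FX_G+(-1)^{FG}GX_F-[F,G]_*,
\end{equation}
where
\[
X_F(c)=F(c')\cdot c'',\qquad[F,G]_*(c)=(-1)^{Gc'}[F(c'),G(c'')].
\]
These formulas are natural in $L$. If $\phi:L_1\to L_2$ is a homomorphism compatible with the maps to $\Der(\h)$, then $X_{\phi F}=X_F$, and hence
\begin{equation}\label{eq:nat}
\phi\,\dM F=\dM(\phi F),\qquad\phi\Br{F,G}=\Br{\phi F,\phi G}.
\end{equation}

To recover Eq.~\eqref{eq:orig}, take $L=s\g$ with $[sx,sy]=(-1)^{x+1}s[x,y]_\g$. The axioms of an sgLa and of an action say that $L$ is a gLa and that $sx\mapsto\rho(x)$ is a homomorphism. Identify $sC^*(\h,\g)$ with $C(L)$ by sending $f$ to $sf=s\circ f$, of degree $m+1$. Then $X_{sf}=X_f$ by Eq.~\eqref{eq:ext}, and
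\[
[sf,sg]_*(c)=(-1)^{(n+1)c'+m+c'+1}s[f(c'),g(c'')]_\g=-(-1)^{m+nc'}s[f(c'),g(c'')]_\g.
\]
Thus Eq.~\eqref{eq:ops} becomes Eq.~\eqref{eq:orig}.

\subsection{Cochains as operators}\label{ss:proof}
Let $L$ be as in Eq.~\eqref{eq:ops} and let $M$ be an $L$-module. On $N=S\otimes M$, let $x\in L$ act by $x\otimes1+1\otimes x$ and let $Q$ act by $Q\otimes1$. For $w\in N$, write
\[
(\Delta\otimes1)w=w'\otimes w''\in S\otimes N,
\]
and write $w'\otimes w''\otimes w'''\in S\otimes S\otimes N$ for the iterated coproduct. For $F\in C(L)$, define an operator on $N$ by
\[
\widehat F(w)=F(w')\cdot w''.
\]

\begin{pro}\label{pro:key}
For all $F,G\in C(L)$, we have
\begin{equation}\label{eq:key}
[Q,\widehat F]=-\widehat{\dM F},\qquad[\widehat F,\widehat G]=-\widehat{\Br{F,G}}.
\end{equation}
If $M$ is faithful, then $F\mapsto\widehat F$ is injective.
\end{pro}

\begin{proof}
Let $A$ be $Q$ or the action of an element of $L$. By Lemma~\ref{lem:CE}, the coproduct of $Aw$ is $Aw'\otimes w''+(-1)^{Aw'}w'\otimes Aw''$. This gives the product rule
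\begin{equation}\label{eq:rule}
\widehat F(Aw)=F(Aw')\cdot w''+(-1)^{Aw'}F(w')\cdot Aw''.
\end{equation}

Take $A=Q$. By Lemma~\ref{lem:CE}, moving $Q$ past $F(w')$ costs the sign $(-1)^{F+w'}$. Hence $\widehat FQ=\widehat{FQ}+(-1)^FQ\widehat F$, which is the first identity.

Next apply Eq.~\eqref{eq:rule} to each term $G(w')\cdot w''$ of $\widehat G(w)$. By coassociativity,
\begin{equation}\label{eq:FG}
\widehat F\widehat G(w)=\widehat{FX_G}(w)+(-1)^{(G+w')w''}F(w'')\cdot G(w')\cdot w'''.
\end{equation}
By cocommutativity, the last sum equals $(-1)^{Gw'}F(w')\cdot G(w'')\cdot w'''$. Subtract $(-1)^{FG}$ times Eq.~\eqref{eq:FG} with $F$ and $G$ interchanged. Since
\[
FG+(F+w')w''\equiv Gw'+(F+w')(G+w'')\pmod2,
\]
the two last sums combine into a commutator:
\[
[\widehat F,\widehat G](w)=\widehat{FX_G}(w)-(-1)^{FG}\widehat{GX_F}(w)+(-1)^{Gw'}[F(w'),G(w'')]\cdot w'''.
\]
This is the second identity.

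Finally, $\pi=\epsilon\otimes1:N\to M$ is a map of $L$-modules, so
\begin{equation}\label{eq:pi}
\pi\widehat F(c\otimes u)=F(c)\cdot u.
\end{equation}
Thus $\widehat F$ determines $F$ when $M$ is faithful.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that $C(L)$ is a dgLa for every $L$, and so for $L=s\g$. Since $Q^2=0$, the operators on $N$ form a dgLa $\gl(N)$ under the commutator, with differential $-[Q,\cdot]$. If $L$ has a faithful module $M$, then by Proposition~\ref{pro:key} the map $F\mapsto-\widehat F$ embeds $C(L)$ in $\gl(N)$ and preserves the bracket and the differential. So $C(L)$ is a dgLa.

In general, consider the gLa $\widetilde L=L\otimes t\bk[t]$, with $t$ of degree $0$. It acts on $\h$ through the surjection $\widetilde L\to L$ given by $t\mapsto1$. The adjoint module of $\widetilde L$ extends to a module $\widetilde L\oplus\bk e$, with $e$ of degree $0$, by
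\[
xt^i\cdot e=i\,xt^i,
\]
because $t\frac{d}{dt}$ is a derivation of $\widetilde L$. This module is faithful, as $t\frac{d}{dt}$ is injective on $\widetilde L$. Hence $C(\widetilde L)$ is a dgLa. By Eq.~\eqref{eq:nat}, so is its quotient $C(L)$.

For the second assertion, put $m=n=0$ in Eq.~\eqref{eq:orig}:
\[
(\dM T+\half\Br{T,T})(c)=-T(Qc)-T(X_Tc)+\half[T(c'),T(c'')]_\g.
\]
This vanishes for all $c$ exactly when Eq.~\eqref{eq:O} holds.
\end{proof}

\begin{rmk}
The algebra $\widetilde L$ serves only to keep the proof elementary. By the Poincar\'e-Birkhoff-Witt theorem \cite[Appendix~B]{Qu}, a gLa $L$ in characteristic zero embeds in its enveloping algebra $U(L)$. Granting this, one can take $M=U(L)$ and omit the second paragraph of the proof.
\end{rmk}

\begin{cor}\label{cor:sq}
Let $F\in C(L)$ have degree $1$. If $F$ is a Maurer-Cartan element, then $(Q+\widehat F)^2=0$ for every $M$. The converse holds as soon as this is true for one faithful $M$.
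\end{cor}

\begin{proof}
By Proposition~\ref{pro:key}, we have
\begin{equation}\label{eq:sq}
(Q+\widehat F)^2=[Q,\widehat F]+\half[\widehat F,\widehat F]=-\big(\dM F+\half\Br{F,F}\big)^{\wedge},
\end{equation}
and the map $\widehat{\ \cdot\ }$ is injective for faithful $M$.
\end{proof}

\section{Applications to operator homotopy post-Lie algebras}\label{sec:post}
In this section, we put $\lambda=1$ and apply the same operators to $L=\Der(\h)$. The dgLa $C(\Der(\h))$ is the one denoted by $s\bar{\mathcal C}^*(\h,\h)$ in~\cite{TBGS}.

Consider degree $1$ maps $\theta_k:\otimes^k\h\to\h$, $k\ge1$, which are graded symmetric in the first $k-1$ arguments and are derivations in the last one. Such a family is the same as a degree $1$ element $\Theta\in C(\Der(\h))$, through
\[
\Theta(v_1\cdots v_{k-1})v_k=\theta_k(v_1,\dots,v_k).
\]

\begin{defi}(\cite[Definition~3.4]{TBGS})
The family $\{\theta_k\}$ is an {\bf operator homotopy post-Lie algebra} structure on $\h$ if
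\begin{equation}\label{eq:post}
\Theta(X_\Theta c)u+(-1)^{c'}\Theta(c')\Theta(c'')u=-\Theta(Qc)u,\quad\forall c\in S,\ u\in\h.
\end{equation}
\end{defi}

For $c=v_1\cdots v_{n-1}$ and $u=v_n$, the three terms are, in order, the three sums in condition (iii) of that definition.

\begin{thm}[{\cite[Theorem~3.6]{TBGS}}]\label{thm:post}
The operator homotopy post-Lie algebra structures on $\h$ are exactly the Maurer-Cartan elements of $C(\Der(\h))$.
\end{thm}

\begin{proof}
Take $M=\h$ and apply $\pi$ to Eq.~\eqref{eq:sq}. Using $\pi Q=0$ and Eqs.~\eqref{eq:FG} and~\eqref{eq:pi}, we obtain
\[
-(\dM\Theta+\half\Br{\Theta,\Theta})(c)u=\Theta(Qc)u+\Theta(X_\Theta c)u+(-1)^{c'}\Theta(c')\Theta(c'')u.\qedhere
\]
\end{proof}

\begin{thm}[{\cite[Theorems~3.10 and~3.11]{TBGS}}]\label{thm:psi}
The map $sf\mapsto\rho\circ f$ is a homomorphism of dgLa's from $sC^*(\h,\g)$ to $C(\Der(\h))$. Consequently, a homotopy $\calo$-operator $T$ of weight $1$ makes $\h$ an operator homotopy post-Lie algebra, with
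\[
\theta_k(v_1,\dots,v_k)=\rho\big(T(v_1\cdots v_{k-1})\big)v_k.
\]
\end{thm}

\begin{proof}
The first claim is Eq.~\eqref{eq:nat} for $\phi(sx)=\rho(x)$. Homomorphisms preserve Maurer-Cartan elements, so the second follows from Theorems~\ref{thm:main} and~\ref{thm:post}.
\end{proof}

If $\h$ is abelian, then $Q=0$ and Eq.~\eqref{eq:post} is the identity of a pre-Lie$_\infty$ algebra. This gives \cite[Corollaries~3.8 and~3.12]{TBGS}. The trivial module gives the sub-adjacent structure.

\begin{cor}[{\cite[Proposition~3.13 and Theorem~3.15]{TBGS}}]
An operator homotopy post-Lie algebra $\h$ is an $L_\infty$-algebra under the operations
\[
l_k(v_1,\dots,v_k)=\delta_{k,2}[v_1,v_2]_\h+\sum_{i=1}^k(-1)^{v_i(v_{i+1}+\cdots+v_k)}\theta_k(v_1,\dots,\hat v_i,\dots,v_k,v_i),
\]
where the first term is present only for $k=2$. If $\{\theta_k\}$ comes from $T$ as in Theorem~\ref{thm:psi}, then $T$ is a curved $L_\infty$-homomorphism from $(\h,\{l_k\})$ to $\g$.
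\end{cor}

\begin{proof}
Put $l=\sum_{k\ge1}l_k:S\to\h$. The shuffle formulas of Section~\ref{ss:def} give $(Q+X_\Theta)c=l(c')c''$. For $M=\bk$ we have $\widehat\Theta=X_\Theta$, so $(Q+X_\Theta)^2=0$ by Corollary~\ref{cor:sq}. Projecting onto $\h$ gives $l(l(c')c'')=0$, which is the system of $L_\infty$-identities. If $\Theta=\rho\circ T$, then Eq.~\eqref{eq:O} reads $T(l(c')c'')=\half[T(c'),T(c'')]_\g$. This is the defining equation of a curved $L_\infty$-homomorphism into an sgLa.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGN} C. Bai, L. Guo and X. Ni, Nonabelian generalized Lax pairs, the classical Yang-Baxter equation and PostLie algebras, \emph{Comm. Math. Phys.} {\bf 297} (2010), 553--596.

\bibitem{BD} A. Baishya and A. Das, Cup product, Fr\"olicher-Nijenhuis bracket and the derived bracket associated to Hom-Lie algebras, arXiv:2409.01865.

\bibitem{Br} E. H. Brown, Twisted tensor products, I, \emph{Ann. of Math.} {\bf 69} (1959), 223--246.

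\bibitem{CN} R. Caseiro and J. Nunes da Costa, $\calo$-operators on Lie $\infty$-algebras with respect to Lie $\infty$-actions, arXiv:2109.01363.

\bibitem{CWZ} J. Chen, K. Wang and G. Zhou, Deformations and homotopy theory of Rota-Baxter Lie algebras, arXiv:2608.17790.

\bibitem{Doi} Y. Doi, Unifying Hopf modules, \emph{J. Algebra} {\bf 153} (1992), 373--385.

\bibitem{Kop} M. Koppinen, Variations on the smash product with applications to group-graded rings, \emph{J. Pure Appl. Algebra} {\bf 104} (1995), 61--80.

\bibitem{KS} Y. Kosmann-Schwarzbach, Derived brackets, \emph{Lett. Math. Phys.} {\bf 69} (2004), 61--87.

\bibitem{Ku} B. A. Kupershmidt, What a classical $r$-matrix really is, \emph{J. Nonlinear Math. Phys.} {\bf 6} (1999), 448--488.

\bibitem{LM} T. Lada and M. Markl, Strongly homotopy Lie algebras, \emph{Comm. Algebra} {\bf 23} (1995), 2147--2161.

\bibitem{LST} A. Lazarev, Y. Sheng and R. Tang, Deformations and homotopy theory of relative Rota-Baxter Lie algebras, \emph{Comm. Math. Phys.} {\bf 383} (2021), 595--631.

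\bibitem{Mac} K. Mackenzie, \emph{General Theory of Lie Groupoids and Lie Algebroids}, Cambridge University Press, 2005.

\bibitem{Qu} D. Quillen, Rational homotopy theory, \emph{Ann. of Math.} {\bf 90} (1969), 205--295.

\bibitem{TBGS0} R. Tang, C. Bai, L. Guo and Y. Sheng, Deformations and their controlling cohomologies of $\calo$-operators, \emph{Comm. Math. Phys.} {\bf 368} (2019), 665--700.

\bibitem{TBGS} R. Tang, C. Bai, L. Guo and Y. Sheng, Homotopy Rota-Baxter operators, homotopy $\calo$-operators and homotopy post-Lie algebras, arXiv:1907.13504.

\bibitem{Vor} Th. Voronov, Higher derived brackets and homotopy algebras, \emph{J. Pure Appl. Algebra} {\bf 202} (2005), 133--153.

\bibitem{Zu} P. Zusmanovich, Yet another proof of the Ado theorem, arXiv:1507.02233.

\end{thebibliography}

\end{document}
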